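\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\title{The Shape of Root's Barrier and Skorokhod Embedding in Bounded Time for Finitely Many Marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine Root's solution of the Skorokhod embedding problem up to universal multiplicative constants, for arbitrary starting and target laws in convex order. The formula is explicit in terms of the two call price functions, and it describes both the barrier and the law of the stopping time.

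As a consequence we obtain a necessary and sufficient condition for laws $\mu_1,\dots,\mu_n$ to be embeddable in Brownian motion in bounded time. For $n=1$ and a trivial starting law the condition is that a single integral be bounded, which closes the gap between the known necessary and the known sufficient conditions. The result identifies the call prices at finitely many maturities which can be matched by a continuous martingale with bounded volatility, and it gives the least such bound up to a universal factor.
\end{abstract}

\section{Introduction}

Let $B$ be a Brownian motion with $B_0\sim\mu_0$. The $n$-marginal Skorokhod embedding problem asks for stopping times $0=\tau_0\le\tau_1\le\dots\le\tau_n$ such that $B_{\tau_i}\sim\mu_i$ and $(B_{t\wedge\tau_n})$ is uniformly integrable. It is solvable exactly when the laws increase in convex order. Ob\l\'oj and Spoida \cite{OS} used tangents to the call price functions of the $\mu_i$ to build, under an additional assumption, an explicit solution with the largest possible maximum. Multi-marginal versions of the other classical solutions were obtained in \cite{COT,BCH}. The convex order says nothing about how long an embedding has to run. We show that tangents to call price functions answer this question as well.
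\medskip\\
\textbf{The problem and main results}. Which laws can be embedded by a \emph{bounded} stopping time? Even for $n=1$ and $B_0=0$ only partial answers seem to be known. Ankirchner and Strack \cite{AS} observed that it suffices for the target to be a Lipschitz image of a Gaussian law. Necessary conditions include sub-Gaussian tails, the absence of gaps in the support, and a lower bound on the mass of small intervals. Ankirchner, Hobson and Strack \cite{AHS} gave refined conditions of both kinds, but these do not match.

In principle the answer is contained in the embedding of Root \cite{Root}, which stops as soon as $t\ge R(B_t)$ for a suitable barrier function $R$. Rost \cite{Rost} proved that it minimises every increasing convex moment of the stopping time, so a bounded embedding exists if and only if Root's is bounded. However, $R$ is not explicit. It has been characterised by an obstacle problem or an optimal stopping problem \cite{CW,GOR,COT} and, under extra assumptions, by a nonlinear integral equation \cite{GMO}. Its continuity is studied in \cite{BB}. We know of no two-sided estimate of $R$ in terms of a general target law.

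Our main result, Theorem \ref{thm:main}, is such an estimate. It requires nothing beyond the convex order and its constants are universal. When $B_0=0$ and the target $\nu$ has no atoms, it reads
\begin{equation}\label{eq:intro}
R(x)\asymp\int_{\alpha(x)}^{\beta(x)}|y-x|\;\psi\!\left(\frac{\nu((-\infty,x))\wedge\nu((x,\infty))}{\nu([x\wedge y,x\vee y])}\right)\dd y,
\quad \psi(s):=\frac{\log(2+s)}{\log(2+1/s)},
\end{equation}
for $x$ in the interior of the convex hull of the support of $\nu$. Here $\alpha(x)$ and $\beta(x)$ are the barycentres of $\nu$ below and above $x$, so $\beta$ is the function which defines the Az\'ema--Yor embedding \cite{AY}. Throughout, $f\lesssim g$ means $f\le Cg$ for a universal constant $C$, and $f\asymp g$ means $f\lesssim g\lesssim f$.

Thus $\nu$ can be embedded in bounded time if and only if the integral in \eqref{eq:intro} is bounded in $x$. The general theorem allows atoms and any starting law, and so it also settles the question for $n$ marginals.

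Two ingredients come from earlier work: the optimal stopping representation of Root's embedding \cite{CW,COT}, and the cutting of potentials by tangents, which goes back to Chacon and Walsh \cite{ChW}. The local part of our criterion is a condition of Dini type. A condition of this type was found by Belaud and Shishkov \cite{BS} to be sufficient for extinction in finite time for a related heat equation with degenerate absorption.
\medskip\\
\textbf{Motivation and applications}. In robust finance the $\mu_i$ encode call prices at $n$ maturities, and the clock of the embedding is the realised variance of the price. A bound on volatility is the basic hypothesis of uncertain volatility models \cite{ALP,Lyons}. Corollary \ref{cor:n} determines which call prices are compatible with some such bound. Root's embedding also gives the model-independent lower bound for options on realised variance \cite{CW}, and Corollary \ref{cor:convex} estimates this bound from both sides for every increasing convex payoff. For power payoffs and $B_0=0$ this is possible with the Burkholder--Davis--Gundy inequalities, but those do not reach exponential moments or boundedness.
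\medskip\\
\textbf{Organisation of the paper}. Section \ref{sec:main} introduces the quantities in our formula and states the results, together with examples. Section \ref{sec:proof} contains the proofs. Section \ref{sec:disc} discusses the role of the starting law and what is left open. The reduction of the general formula to \eqref{eq:intro} is carried out in the Appendix.

\section{Main Result}\label{sec:main}

Let $\mu$ and $\nu$ be integrable probability measures on $\R$ with the same mean. We write $c_\mu(y):=\int(z-y)^+\mu(\dd z)$, and we assume that $\mu$ and $\nu$ are in convex order, that is $c_\mu\le c_\nu$. An \emph{embedding} consists of a Brownian motion $B$ in some filtration, with $B_0\sim\mu$, and a stopping time $\tau$ such that $B_\tau\sim\nu$ and $(B_{t\wedge\tau})$ is uniformly integrable. We set
\[
T(\mu,\nu):=\inf\{\|\tau\|_\infty:\ \tau\text{ is an embedding}\}\in[0,\infty].
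\]
Under $\PP_y$ the Brownian motion starts at $y$.

\subsection{Definitions}

For $p\in(0,1)$ let $\ell_p$ be the supporting line of $c_\nu$ with slope $-p$. It touches $c_\nu$ at any point $x$ with $\nu((x,\infty))\le p\le\nu([x,\infty))$. We fix such a point. It is unique for all but countably many $p$, and the choice will not matter. Our formula compares the distances from $\ell_p$ to the two call price functions.

\begin{Definition}\label{def:F}
For $r\ge0$ put
\[
K_\pm(r):=c_\nu(x\pm r)-\ell_p(x\pm r),\qquad h_\pm(r):=\ell_p(x\pm r)-c_\mu(x\pm r),
\]
and let $h_\pm^-:=\max(-h_\pm,0)$. Define
\begin{equation}\label{eq:S}
S_\pm:=\int_0^\infty r\,\log^+\frac{h_\pm(r)}{K_\pm(r)}\,\dd r,
\end{equation}
where the integrand is $0$ if $h_\pm(r)\le0$ and $\infty$ if $h_\pm(r)>0=K_\pm(r)$. For $\rho>0$ with $h_\pm(\rho)>0$ define
\begin{equation}\label{eq:Theta}
\Theta_\pm(\rho):=\inf_{r\ge\rho}\left\{\int_\rho^r\frac{s\,\dd s}{\log\big(2+K_\pm(s)/h_\pm(\rho)\big)}+\frac{r^2}{\log\big(2+h^-_\pm(r)/h_\pm(\rho)\big)}\right\}.
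\end{equation}
Let $D_\pm$ be the supremum of $\Theta_\pm(\rho)$ over all such $\rho$, with $\sup\emptyset=0$. Finally,
\[
S:=S_++S_-,\qquad D:=\max(D_+,D_-),\qquad F(p):=S+D.
\]
\end{Definition}

Taking $r=\rho$ in \eqref{eq:Theta} gives
\begin{equation}\label{eq:cap}
\Theta_\pm(\rho)\le\rho^2/\log2 .
\end{equation}
Since $h_\pm(r)\to-\infty$ as $r\to\infty$, the term $D$ is always finite. The term $S$ may be infinite.

\subsection{Root's Embedding}

For $t\ge0$ and $y\in\R$ let
\begin{equation}\label{eq:u}
u(t,y):=\inf_{\sigma\le t}\EE_y\big[c_\nu(B_\sigma)\ind{\sigma<t}+c_\mu(B_t)\ind{\sigma=t}\big],
\end{equation}
where the infimum is over stopping times, and let $R(y):=\inf\{t\ge0:u(t,y)=c_\nu(y)\}$. We use the following known result. It is due to Root \cite{Root}, Rost \cite{Rost} and Cox and Wang \cite{CW}, and in this generality it is the one-step case of the results of Cox, Ob\l\'oj and Touzi \cite{COT}.

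\begin{Theorem}[Root's Embedding]\label{thm:root}
Let $B_0\sim\mu$. Then $\tau^R:=\inf\{t\ge0:t\ge R(B_t)\}$ is an embedding, and $u(t,y)=\EE[(B_{t\wedge\tau^R}-y)^+]$. Moreover $\EE[\Phi(\tau^R)]\le\EE[\Phi(\tau)]$ for every embedding $\tau$ and every non-decreasing convex $\Phi:\R_+\to\R_+$.
\end{Theorem}

In particular $u$ is continuous, convex in $y$ and non-decreasing in $t$, and $\{R>t\}$ is the open set $\{u(t,\cdot)<c_\nu\}$. To treat atoms of $\nu$ on the same footing as other points we index the barrier by quantiles:
\[
\theta(p):=\inf\{t\ge0:\ u(t,\cdot)\ge\ell_p\text{ on }\R\},\qquad p\in(0,1).
\]

\subsection{The Main Result}

\begin{Theorem}[Main Result]\label{thm:main}
There are universal constants $0<c<C<\infty$ such that for all $\mu,\nu$ in convex order and all $p\in(0,1)$
\begin{equation}\label{eq:main}
c\,F(p)\le\theta(p)\le C\,F(p).
\end{equation}
The law of $\theta$ under Lebesgue measure is the law of $\tau^R$, and $\theta(p)=R(x)$ whenever $x$ is not an atom of $\nu$. Furthermore,
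\begin{equation}\label{eq:T}
c\sup_pF(p)\le T(\mu,\nu)=\|\tau^R\|_\infty\le C\sup_pF(p).
\end{equation}
\end{Theorem}

The proof gives $c=1/2400$ and $C=3\cdot10^6$. We have not tried to optimise these values.

For a trivial starting law the two terms of $F$ merge into one integral. Let $q(s):=\inf\{y:\nu((y,\infty))\le s\}$, and let
\[
\beta:=\frac1p\int_0^pq(s)\,\dd s,\qquad \alpha:=\frac1{1-p}\int_p^1q(s)\,\dd s
\]
be the barycentres of the upper and the lower part of $\nu$. Recall $\psi$ from \eqref{eq:intro}, and put $\psi(\infty)=\infty$.

\begin{Theorem}[Trivial Starting Law]\label{thm:delta}
Let $\mu=\delta_0$. Then for all $p\in(0,1)$
\[
\theta(p)\asymp F_0(p):=\int_\alpha^\beta|y-x|\;\psi\!\left(\frac{p\wedge(1-p)}{|\nu((y,\infty))-p|}\right)\dd y .
\]
In particular, a centred law $\nu$ can be embedded in bounded time if and only if $F_0$ is bounded, and $T(\delta_0,\nu)\asymp\sup_pF_0(p)$.
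\end{Theorem}

We now turn to several marginals. Let $\mu_0,\dots,\mu_n$ be increasing in convex order, and let $F_i$ be the function of Definition \ref{def:F} for the pair $(\mu_{i-1},\mu_i)$.

\begin{Corollary}[Finitely Many Marginals]\label{cor:n}
The $n$-marginal Skorokhod embedding problem has a solution with $\tau_n$ bounded if and only if $F_1,\dots,F_n$ are bounded.

Given dates $t_0<\dots<t_n$, let $\bar\sigma\in[0,\infty]$ be the least constant for which there is a continuous martingale $M$ with $M_{t_i}\sim\mu_i$ for all $i$ and $\dd\langle M\rangle_t\le\bar\sigma^2\dd t$. Then, with constants which do not depend on $n$,
\[
\bar\sigma^2\asymp\max_{1\le i\le n}\ \sup_{p}\ \frac{F_i(p)}{t_i-t_{i-1}}.
\]
\end{Corollary}

\begin{Corollary}[Convex Moments]\label{cor:convex}
For every non-decreasing convex $\Phi:\R_+\to\R_+$,
\[
\int_0^1\Phi(cF(p))\,\dd p\le\min_\tau\EE[\Phi(\tau)]\le\int_0^1\Phi(CF(p))\,\dd p,
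\]
where the minimum is over all embeddings and $\Phi(\infty):=\sup\Phi$. For $\gamma\ge1$, the infimum of $\EE|Y-X|^{2\gamma}$ over all martingale couplings $(X,Y)$ of $\mu$ and $\nu$ is comparable to $\int_0^1F(p)^\gamma\,\dd p$, with constants depending only on $\gamma$.
\end{Corollary}

\subsection{Examples}

\begin{Example}[A Test for Finiteness of the Barrier]\label{ex:dini}
Suppose that $x$ is not an atom of $\nu$ and that $c_\mu(x)<c_\nu(x)$. Then $h_\pm$ is bounded above, and it is bounded away from zero near $r=0$. Also $K_+(r)$ lies between $\frac r2\nu([x,x+\frac r2])$ and $r\,\nu([x,x+r])$, and similarly for $K_-$. Since $D<\infty$, Theorem \ref{thm:main} gives
\[
R(x)<\infty\iff\int_0^1 r\left(\log\frac1{\nu([x,x+r])}+\log\frac1{\nu([x-r,x])}\right)\dd r<\infty .
\]
The test does not otherwise depend on $\mu$.

For instance, let $\mu=\delta_0$ and let $\nu$ be symmetric with $\nu([0,r])=\exp(-\omega(r)/r^2)$ for small $r>0$. Then $R(0)<\infty$ if and only if $\int_{0+}\omega(r)\,\dd r/r<\infty$. For $\omega(r)=1/\log(1/r)$ we have $r^2\log\nu([-r,r])\to0$, and yet no bounded embedding exists.
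\end{Example}

\begin{Example}[Log-Concave Laws]\label{ex:lc}
Let $\mu=\delta_0$, let $\nu$ be centred with a log-concave density, and let $p=\nu((x,\infty))\in(0,1/2]$. We claim that
\begin{equation}\label{eq:lc}
R(x)\asymp\frac{(x-\alpha)^2}{\log(1/p)}.
\end{equation}
The lower bound follows from $|\nu((y,\infty))-p|\le1$, since $\psi$ is increasing.

For the upper bound put $d=x-\alpha$ and $N(y)=\nu((y,\infty))$. Gr\"unbaum's inequality for $\nu$ conditioned on $(-\infty,x)$ gives $N(\alpha)\ge p+(1-p)/e$. Hence
\[
\lambda:=d^{-1}\log(N(\alpha)/p)\gtrsim d^{-1}\log(1/p).
\]
As $\log N$ is concave, $N(x-r)\ge pe^{\lambda r}$ for $0\le r\le d$ and $N(x+r)\le pe^{-\lambda r}$ for $r\ge0$. In particular $\beta-x\le1/\lambda$. Therefore $F_0(p)\lesssim\lambda^{-2}+d/\lambda\lesssim d^2/\log(1/p)$, which proves \eqref{eq:lc}.

Since $|\alpha|\le\int|y|\,\nu(\dd y)$, it follows that a centred log-concave law can be embedded in bounded time if and only if it has sub-Gaussian tails. For the standard Gaussian law \eqref{eq:lc} gives $R\asymp1$, in agreement with $R\equiv1$. For the two-sided exponential law it gives $R(x)\asymp1+|x|$. For the uniform law on $[-1,1]$ it gives $R(x)\asymp1/\log\frac{2}{1-|x|}$.
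\end{Example}

\section{Proof of the Main Result}\label{sec:proof}

We first relate $\theta$ to Root's stopping time and rewrite it as the time at which a concave function loses its positive part. The lower bounds then come from two explicit stopping rules. The upper bound has two stages. After a time of order $D$ the positive part is confined to an interval of length of order $\sqrt D$, and after a further time of order $D+S$ it has disappeared.

\subsection{Basic Properties of $\theta$}

Let $\nu_t$ be the law of $B_{t\wedge\tau^R}$, so that $u(t,\cdot)=c_{\nu_t}$. The barrier $\{(t,y):t\ge R(y)\}$ is closed, and hence
\begin{equation}\label{eq:alive}
\{\tau^R>t\}=\{R(B_{t\wedge\tau^R})>t\}.
\end{equation}

\begin{Lemma}[Law of Root's Time]\label{lem:law}
The law of $\theta$ under Lebesgue measure is the law of $\tau^R$, and $T(\mu,\nu)=\|\tau^R\|_\infty=\sup_p\theta(p)$. If $x$ is not an atom of $\nu$, then $\theta(p)=R(x)$.
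\end{Lemma}

\begin{proof}
Fix $t$. Since $u\le c_\nu$, we have $\theta(p)\le t$ if and only if
\begin{equation}\label{eq:leg}
\min_y\{u(t,y)+py\}=\min_y\{c_\nu(y)+py\}.
\end{equation}
For all but countably many $p$ the left-hand side has a unique minimiser $q_t(p)$. It is a quantile of $\nu_t$, so $q_t$ has law $\nu_t$ under Lebesgue measure.

If $u(t,\cdot)=c_\nu$ at $q_t(p)$, then \eqref{eq:leg} holds. Conversely, if \eqref{eq:leg} holds, then a minimiser of the right-hand side also minimises the left-hand side, and $u(t,\cdot)=c_\nu$ there. So for almost every $p$ we have $\theta(p)>t$ if and only if $R(q_t(p))>t$. By \eqref{eq:alive}, the set $\{\theta>t\}$ has measure $\PP[\tau^R>t]$.

Both sides of \eqref{eq:leg} are continuous in $p$. Hence $\theta$ is lower semicontinuous, and its supremum equals its essential supremum. Theorem \ref{thm:root} with $\Phi(t)=(t-a)^+$ gives $T(\mu,\nu)=\|\tau^R\|_\infty$.

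Finally, $u(t,\cdot)\ge\ell_p$ implies $u(t,x)=c_\nu(x)$. If $c_\nu$ is differentiable at $x$ the converse holds too, because a convex function which touches $c_\nu$ from below at $x$ has $\ell_p$ as its tangent there.
\end{proof}

It remains to prove \eqref{eq:main}. From now on we fix $p$, write $\theta=\theta(p)$, and translate so that $x=0$. On $\R$ we define
\[
K:=c_\nu-\ell_p,\qquad h:=\ell_p-c_\mu,\qquad V(t,\cdot):=\ell_p-u(t,\cdot).
\]
Then $K$ is convex, Lipschitz and non-negative, with $K(0)=0$. The function $h$ is concave, satisfies $h\ge-K$, and tends to $-\infty$ at $\pm\infty$. The function $V$ is concave in $y$ and non-increasing in $t$, with $V(0,\cdot)=h$ and $V\ge-K$. In particular,
\begin{equation}\label{eq:zero}
V(t,0)\ge0\quad\text{for all }t,\qquad \theta=\inf\{t:V(t,\cdot)\le0\}.
\end{equation}
As $\ell_p$ is affine, \eqref{eq:u} and the dynamic programming principle give
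\begin{equation}\label{eq:dpp}
V(t+s,y)=\sup_{\sigma\le s}\EE_y\big[V(t,B_s)\ind{\sigma=s}-K(B_\sigma)\ind{\sigma<s}\big],\qquad t,s\ge0.
\end{equation}

If $h\le0$, then $\theta=F(p)=0$. We therefore assume that $h$ takes a positive value, in which case $0<D<\infty$.

Two normalisations will be convenient. Multiplying $K$ and $h$ by the same positive constant changes none of $\theta,S,D$. Dilating space by a factor multiplies all three by the square of that factor. We treat the positive half-line only, the negative one being symmetric.

\subsection{Lower Bounds}

We use the bound $\PP_0[\sup_{s\le t}B_s\ge d]\le e^{-d^2/2t}$.

\begin{Lemma}[The Term $D$]\label{lem:lowD}
We have $\theta\ge D_+/192$.
\end{Lemma}

\begin{proof}
Let $\rho>0$ with $h(\rho)>0$. We normalise so that $\rho=1$ and $h(1)=1$. Put $\Theta:=\Theta_+(1)$ and $t:=\Theta/192$, so that $t<1/133$ by \eqref{eq:cap}. It suffices to show that $V(t,1/2)>0$.

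Let $g(s):=\log(2+K(s))$. Choose $\bar r>1$ with $\int_1^{\bar r}s\,\dd s/g(s)=\Theta/2$, and choose $n\ge0$ with $2^n\le\bar r<2^{n+1}$. By the definition of $\Theta$,
\begin{equation}\label{eq:hneg}
h^-(y)\le\exp(2y^2/\Theta),\qquad 1\le y\le\bar r .
\end{equation}
Since $g$ is non-decreasing, $\frac32\sum_{k=0}^n4^k/g(2^k)\ge\Theta/2$. Put
\[
\delta_k:=\frac1{64}\min\Big(\frac{4^k}{g(2^k)},1\Big),\qquad t_k:=\delta_0+\dots+\delta_k .
\]
Then $t_n\ge\frac1{64}\min(\Theta/3,1)=t$.

Start $B$ at $1/2$ and let $H_k$ be the hitting time of $2^k$, with $H_{-1}=t_{-1}=0$. Let $\sigma$ be the minimum of $t$, the hitting time of $0$, and those $H_k$, $0\le k\le n$, which satisfy $H_k<t_k$. We estimate the payoff of $\sigma$ in \eqref{eq:dpp}, with terminal reward $h$.

Stopping at $0$ costs nothing. If $\sigma=H_k<t$, then $H_{k-1}\ge t_{k-1}$, and so $H_k-H_{k-1}<\delta_k$. This has probability at most
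\[
\exp\big(-4^k/(8\delta_k)\big)\le\exp\big(-g(2^k)-7\cdot4^k\big).
\]
Hence $\EE[K(B_\sigma);\sigma<t]\le\sum_{k\ge0}e^{-7\cdot4^k}<0.001$.

On $\{\sigma=t\}$ we have $B_t\in[0,2^n]$, because $t\le t_n$. Moreover $h(y)\ge y$ on $[0,1]$. Put $G:=B_t-1/2$. By \eqref{eq:hneg} and the Cauchy--Schwarz inequality,
\[
\EE[h^-(B_t);\sigma=t]\le\EE\big[e^{G^2/24t};G>\tfrac12\big]\le(6/5)^{1/4}e^{-1/16t}<0.001 .
\]
Finally, $B$ stays in $(1/4,3/4)$ up to time $t$ with probability at least $1-2e^{-1/32t}>0.96$. On this event $\sigma=t$ and $h(B_t)\ge1/4$. Thus $V(t,1/2)\ge0.24-0.002>0$.
\end{proof}

Let $k(r):=K(r)/r$, a continuous non-decreasing function on $(0,\infty)$. The next lemma says that a positive slope of $V$ survives for a time of order $r^2$, provided it is large compared with $k(r)$.

\begin{Lemma}[One Scale]\label{lem:step}
Let $r,\lambda>0$. Suppose that $V(t,r/2)\ge\lambda r/2$ and $k(r)\le\lambda/10$. Then $V(t+r^2/5,y)\ge\lambda y/8$ for $0\le y\le r/2$.
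\end{Lemma}

\begin{proof}
We have $V(t,0)\ge0$ and $V(t,r)\ge-K(r)$. By concavity, for $0\le y\le r$,
\[
V(t,y)\ge\lambda\min(y,r-y)-k(r)y\ge\frac{\lambda r}\pi\sin\frac{\pi y}r-k(r)y .
\]
In \eqref{eq:dpp} take $s=r^2/5$ and stop on leaving $(0,r)$. Since $K(y)=k(r)y$ at both end points, we obtain
\[
V(t+r^2/5,y)\ge e^{-\pi^2/10}\,\frac{\lambda r}\pi\sin\frac{\pi y}r-k(r)y .
\]
For $y\le r/2$ the right-hand side is at least $(\frac2\pi e^{-\pi^2/10}-\frac1{10})\lambda y\ge\lambda y/8$.
\end{proof}

The function $h-K$ is concave and non-negative at $0$. Hence $\{r>0:h(r)>K(r)\}=(0,r^*_+)$ for some $r^*_+\in[0,\infty)$.

\begin{Proposition}[The Term $S$]\label{prop:lowS}
We have $(r_+^*)^2\le4D_+$ and $S_+\le1100\,\theta$.
\end{Proposition}

\begin{proof}
Write $r^*=r^*_+$. We may assume that $r^*>0$. Put $\rho:=r^*/2$. As $h$ is concave and non-negative on $[0,r^*]$, we have $h\le2h(\rho)$ there. In particular $K\le K(r^*)=h(r^*)\le2h(\rho)$ on $[0,r^*]$.

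Consider \eqref{eq:Theta}. For $r\le r^*$ the second term is at least $\rho^2/\log2$. For $r\ge r^*$ the first term is at least $\frac32\rho^2/\log4$. Hence $D_+\ge\rho^2$, which is the first claim.

Next put $\lambda:=h(\rho)/\rho$ and
\[
r_j:=\sup\{y\in(0,r^*]:k(y)\le8^{-j}\lambda/10\},\qquad j\ge0,
\]
with $\sup\emptyset=0$. By concavity $h(r_0/2)\ge\lambda r_0/2$. Lemma \ref{lem:step} and induction show that, whenever $r_j>0$,
\[
V\Big(\tfrac15\sum_{i\le j}r_i^2,\,y\Big)\ge8^{-j-1}\lambda y,\qquad 0\le y\le r_j/2 .
\]
By \eqref{eq:zero},
\begin{align*}
\theta\ge\frac15\sum_{j\ge0}r_j^2&=\frac25\int_0^{r^*}y\;\#\{j\ge0:k(y)\le8^{-j}\lambda/10\}\,\dd y\\
&\ge\frac2{5\log8}\int_0^{r^*}y\log^+\frac\lambda{10k(y)}\,\dd y .
\end{align*}
On $(0,r^*)$ we have $h(y)\le\lambda r^*$, and so $h(y)/K(y)\le\frac{10r^*}{y}\cdot\frac{\lambda}{10k(y)}$. It follows that
\[
S_+\le\frac{5\log8}2\,\theta+\Big(\frac{\log10}2+\frac14\Big)(r^*)^2 .
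\]
The first claim and Lemma \ref{lem:lowD} now give the second.
\end{proof}

Together, the two half-lines give $F(p)\le2400\,\theta$.

\subsection{The Upper Bound}

\begin{Lemma}[Localisation]\label{lem:loc}
Let $\rho^2:=1300D$. Then $V(\rho^2,y)\le0$ for $|y|\ge4\rho$.
\end{Lemma}

\begin{proof}
We normalise so that $\rho=1$. By concavity and \eqref{eq:zero}, it suffices to show that $V(1,4)\le0$. This is clear if $h(4)\le0$.

Otherwise $h>0$ on $(0,4]$, and we normalise so that $h(1)=1$. Concavity then gives $h(y)\le1+|y-1|$ on $\R$, and hence $\EE_4[h^+(B_1)]\le5$. Consequently $V(1,4)\le5-v(1,4)$, where
\[
v(t,y):=\inf_{\sigma\le t}\EE_y\big[K(B_\sigma)\ind{\sigma<t}+h^-(B_t)\ind{\sigma=t}\big].
\]
We show that $v(1,4)>5$. Note that $K\ge h^-$ and that $h^-$ is convex, so $v(t,y)\ge h^-(y)$ for all $t$.

\emph{Step 1: Dyadic scales.} Let $g(s):=\log(2+K(s))$. Since $\Theta_+(1)\le1/1300$, there is $r\ge1$ with
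\[
\int_1^r\frac{s\,\dd s}{g(s)}+\frac{r^2}{\log(2+h^-(r))}\le\frac1{650}.
\]
This forces $h(r)<0$, so $r>4$. Let $n\ge3$ satisfy $2^{n-1}<r\le2^n$. Put
\[
G_k:=g(2^{k-1})\quad(2\le k<n),\qquad G_n:=\log(2+h^-(r)).
\]
For $2\le k<n$, the integral over $[2^{k-2},2^{k-1}]$ is at least $\frac3{32}4^k/G_k$. Also $4^n<4r^2$. Hence
\[
A:=\sum_{k=2}^n\frac{4^k}{G_k}\le\frac{32}3\cdot\frac1{650}<\frac1{60},
\]
and in particular $G_k>960$ for all $k$. For $2\le j<n$ define
\[
a_j:=\frac14\min_{j\le k\le n}2^{j-k}G_k,\qquad \delta_j:=\frac{7\cdot4^j}{a_j}=28\max_{j\le k\le n}\frac{2^{j+k}}{G_k}.
\]
Summing geometric series, we find that
\begin{equation}\label{eq:budget}
\sum_{j}\delta_j\le56A<1,\qquad\sum_{j\le k}a_j\le\frac{G_k}2\quad(2\le k\le n).
\end{equation}

\emph{Step 2: Crossing one scale.} Let $0<\delta\le1$. By the Cameron--Martin theorem and symmetry,
\begin{align*}
\PP_1\Big[\big|B_s-1-\tfrac{3s}{2\delta}\big|<\tfrac12\text{ for all }s\le\delta\Big]&\ge e^{-9/(8\delta)}\,\PP_0\Big[\sup_{s\le\delta}|B_s|<\tfrac12\Big]\\
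&\ge e^{-9/(8\delta)-\pi^2\delta/2}\ge e^{-7/\delta}.
\end{align*}
On this event $B$ hits $2$ before time $\delta$ and before it hits $1/2$. By scaling, Brownian motion started at $2^j$ hits $2^{j+1}$ before time $\delta_j$, and before it hits $2^{j-1}$, with probability at least $e^{-a_j}$.

Put $v_j:=\inf\{v(t,2^j):t\ge\delta_j+\dots+\delta_{n-1}\}$ for $2\le j\le n$, the sum being empty for $j=n$. On the crossing event, a stopping rule either stops before $2^{j+1}$ is reached, at a cost of at least $K(2^{j-1})=e^{G_j}-2$, or else its conditional expected cost on reaching $2^{j+1}$ is at least $v_{j+1}$. All costs are non-negative, so
\[
v_j\ge e^{-a_j}\min(e^{G_j}-2,\,v_{j+1}),\qquad v_n\ge h^-(2^n)\ge e^{G_n}-2 .
\]
Iterating and using \eqref{eq:budget}, we obtain
\[
v(1,4)\ge v_2\ge\min_ke^{-G_k/2}(e^{G_k}-2)>5. \qedhere
\]
\end{proof}

\begin{Proposition}[Extinction on an Interval]\label{prop:ext}
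If the interval $\{h>0\}$ has length $\Delta$, then $\theta\le32\Delta^2+47S$.
\end{Proposition}

\begin{proof}
Write $\{h>0\}=(y_-,y_+)$, where $y_-\le0\le y_+$, and put $\kappa:=\Delta^{-1}\max h$. By concavity,
\begin{equation}\label{eq:tent}
\begin{aligned}
h(y)&\ge\kappa\min(y-y_-,y_+-y)&&\text{on }[y_-,y_+],\\
h(y)&\le-\kappa\,\mathrm{dist}(y,[y_-,y_+])&&\text{elsewhere}.
\end{aligned}
\end{equation}

\emph{Step 1: Reduction to laws with bounded support.} Let $\tilde K$ be the convex function with $\tilde K(0)=0$ whose derivative is $K'$ truncated to $[-\kappa/2,\kappa/2]$. Then $0\le\tilde K\le K$. Let $(a,b)$ be the component of $\{\tilde K+h>0\}$ which contains $(y_-,y_+)$. By \eqref{eq:tent}, $(a,b)\subset(2y_-,2y_+)$.

Let $\hat h$ be equal to $h$ on $[a,b]$, and continue it affinely with slope $h'(a+)>0$ on the left and slope $h'(b-)<0$ on the right. Let $\hat K$ be equal to $\tilde K$ on $[a,b]$ and to $-\hat h$ elsewhere. Then $\hat h$ is concave, and $\hat K$ is convex and non-negative with $\hat K(0)=0$. The sum $\hat K+\hat h$ is positive on $(a,b)$ and zero elsewhere.

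Put $M:=h'(a+)-h'(b-)$. It follows that $\hat\mu:=-\hat h''/M$ and $\hat\nu:=\hat K''/M$ are probability measures on $[a,b]$ in convex order. The functions $\hat K/M$ and $\hat h/M$ are the functions $K$ and $h$ of this pair, for a suitable supporting line. We denote by $\hat\tau$, $\hat R$ and $\hat\theta$ the corresponding objects, and by $\hat V$ the value function \eqref{eq:dpp} for the data $(\hat K,\hat h)$.

We claim that $V\le\hat V$ on $[a,b]$. Let $\sigma\le t$, and let $\eta$ be the exit time from $(a,b)$. On $\{\sigma<\eta\}$ the payoff of $\sigma$ for $(K,h)$ is at most its payoff for $(\hat K,\hat h)$. On $\{\eta\le\sigma\}$ it is at most $h(B_\sigma)$, whose conditional expectation at time $\eta$ is at most $h(B_\eta)=\hat h(B_\eta)=-\hat K(B_\eta)$. Using $\sigma\wedge\eta$ in the modified problem proves the claim. Outside $[a,b]$ we have $V\le h\le0$. Hence $\theta\le\hat\theta$.

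\emph{Step 2: The mass which has not yet stopped.} Let $t<\hat\theta$. The non-empty interval $\{\hat V(t,\cdot)>0\}$ lies in the open set $\{\hat V(t,\cdot)+\hat K>0\}=\{\hat R>t\}$. Let $I_t=(a_t,b_t)\subset(a,b)$ be the component which contains it. These intervals decrease in $t$. With $B_0\sim\hat\mu$, put
\[
m_t:=M\,\PP[\hat\tau>t,\ B_t\in I_t]=\hat V'(t,a_t+)-\hat V'(t,b_t-).
\]
Here primes denote derivatives in space, and the equality follows from \eqref{eq:alive}.

At both ends of $I_t$ we have $\hat V(t,\cdot)=-\hat K\le0$, whereas $\hat V(t,\cdot)$ is positive somewhere inside. By concavity, $\hat V'(t,a_t+)>0>\hat V'(t,b_t-)$. Since $\hat V+\hat K$ is positive on $I_t$ and vanishes at its ends, we also have $\hat V'(t,b_t-)\le-\hat K'(b_t-)$ and $\hat V'(t,a_t+)\ge-\hat K'(a_t+)$. Therefore
\begin{equation}\label{eq:conf}
|\tilde K'|\le m_t\quad\text{on }I_t .
\end{equation}

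From time $t$ on, a path is stopped at the latest when it reaches an end point of $I_t$. So a path counted in $m_{t+s}$ stays in $I_t$ throughout $[t,t+s]$. The expected exit time from $I_t$ is at most $|I_t|^2/4$, and Markov's inequality gives
\begin{equation}\label{eq:decay}
m_{t+s}\le m_t\,\frac{|I_t|^2}{4s},\qquad t+s<\hat\theta .
\end{equation}
Lastly, on $(a,b)$ both $\hat K$ and $\hat h$ are at most $\kappa\Delta$, and $b-a\le2\Delta$. Thus
\begin{equation}\label{eq:init}
m_t\le\frac{M\,\EE[\hat\tau]}t=\frac2t\int(\hat K+\hat h)\,\dd y\le\frac{8\kappa\Delta^2}t .
\end{equation}

\emph{Step 3: Iteration.} For $j\ge0$ put $\varepsilon_j:=2^{-j-2}\kappa$. Let $l_j$ be the length of $\{y\in(2y_-,2y_+):|K'(y)|\le\varepsilon_j\}$. Define $t_0:=32\Delta^2$ and $t_{j+1}:=t_j+l_j^2/2$.

Note that $\tilde K'=K'$ wherever $|\tilde K'|<\kappa/2$. By \eqref{eq:conf}--\eqref{eq:init} and induction, $m_{t_j}\le\varepsilon_j$ and $|I_{t_j}|\le l_j$ as long as $t_j<\hat\theta$. Suppose that $t_\infty:=\lim t_j<\hat\theta$. Then $l_j\ge|I_{t_\infty}|>0$ for all $j$, which contradicts $t_\infty<\infty$. Hence $\hat\theta\le t_\infty$.

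Write $l_j=l_j^++l_j^-$ for the contributions of the two half-lines, so that $l_j^2/2\le(l_j^+)^2+(l_j^-)^2$. As $K'$ is non-decreasing,
\[
\sum_j(l_j^+)^2\le\frac2{\log2}\int_0^{2y_+}y\log^+\frac\kappa{K'(y)}\,\dd y\le\frac{32}{\log2}\int_0^{y_+/2}y\log^+\frac\kappa{K'(y)}\,\dd y .
\]
For $0<y\le y_+/2$ we have $h(y)\ge\kappa y$ by \eqref{eq:tent}, and $K(y)\le yK'(y)$. So the last integral is at most $S_+$. The same argument applies on the negative half-line, and $t_\infty\le32\Delta^2+47S$ follows.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of Lemma \ref{lem:law} and the lower bounds above, it remains to prove the upper bound in \eqref{eq:main}. Let $\rho^2=1300D$. We may assume that $\theta>\rho^2$.

By \eqref{eq:dpp}, $V(\rho^2+\cdot,\cdot)$ is the value function of the pair $(\nu_{\rho^2},\nu)$ with the same line $\ell_p$. For this pair $h$ is replaced by $V(\rho^2,\cdot)\le h$, so the term $S$ does not increase. By Lemma \ref{lem:loc} the new function is positive only on an interval of length at most $8\rho$. Proposition \ref{prop:ext} gives
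\[
\theta\le\rho^2+32(8\rho)^2+47S\le3\cdot10^6\,F(p). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:n}]
Put $T_i:=T(\mu_{i-1},\mu_i)$, so that $T_i\asymp\sup_pF_i(p)$. For any solution of the $n$-marginal problem, $\tau_i-\tau_{i-1}$ is an embedding of $\mu_i$ in the Brownian motion $B_{\tau_{i-1}+\cdot}$. Hence $\|\tau_n\|_\infty\ge\max_iT_i$. Conversely, concatenating Root's embeddings of the pairs $(\mu_{i-1},\mu_i)$ gives a solution with $\tau_i-\tau_{i-1}\le T_i$ for all $i$. This proves the first statement.

For the second we show that $\bar\sigma^2=\max_iT_i/(t_i-t_{i-1})$. Let $M$ be a continuous martingale with the given marginals and $\dd\langle M\rangle_t\le\sigma^2\dd t$. By the Dambis--Dubins--Schwarz theorem, $\langle M\rangle_{t_i}-\langle M\rangle_{t_{i-1}}$ is an embedding for $(\mu_{i-1},\mu_i)$. Thus $T_i\le\sigma^2(t_i-t_{i-1})$. Conversely, if these inequalities hold, take the concatenated solution and put
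\[
M_t:=B_{(\tau_{i-1}+\sigma^2(t-t_{i-1}))\wedge\tau_i},\qquad t\in[t_{i-1},t_i]. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:convex}]
By Theorem \ref{thm:root} and Lemma \ref{lem:law}, the minimum equals $\int_0^1\Phi(\theta(p))\,\dd p$, and \eqref{eq:main} applies.

Every embedding yields a martingale coupling $(B_0,B_\tau)$. Every martingale coupling arises in this way, as one sees by embedding the conditional law of $Y$ given $X$. By the inequalities of Doob and of Burkholder, Davis and Gundy, $\EE|B_\tau-B_0|^{2\gamma}$ is comparable to $\EE[\tau^\gamma]$, with constants depending on $\gamma$. It remains to take $\Phi(t)=t^\gamma$.
\end{proof}

\section{Discussion and Extensions}\label{sec:disc}

The two terms of $F$ have different meanings. The term $S$ measures how long it takes to clear mass out of an interval in which $\nu$ needs little of it, and it is responsible for Example \ref{ex:dini}. The term $D$ measures how long it takes to bring mass to $x$. In \eqref{eq:Theta} the second summand is the travel time from the part of $\mu$ at distance $r$. The first summand is the delay caused by parts of the barrier which are already in force along the way.

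\subsection{The Role of the Starting Law}

The infimum over $r$ in \eqref{eq:Theta} can be governed by a very small part of $\mu$. Let $\nu$ have density $e^{-|y|}/2$. By Example \ref{ex:lc}, $T(\delta_0,\nu)=\infty$. In contrast, for all sufficiently small $\varepsilon>0$,
\[
T\big((1-\varepsilon)\delta_0+\varepsilon\nu,\ \nu\big)\asymp\Lambda:=\log(1/\varepsilon).
\]

By symmetry it is enough to consider $x\ge0$, for which $p=e^{-x}/2$. Increasing $c_\mu$ increases $u$ and so decreases $\theta$. Hence Example \ref{ex:lc} gives $\theta(p)\lesssim\Lambda$ for $x\le4\Lambda$.

Now let $x>4\Lambda$. For $0\le r\le4\Lambda$,
\[
K_\pm(r)=p(e^{\mp r}-1\pm r),\qquad h_\pm(r)=p(1\mp r-e^{\mp r-\Lambda}).
\]
These formulas give $S+D_+\lesssim1$. They also show that $h_-$ is positive on $[0,\Lambda]$ and negative from $2\Lambda$ on. Choosing $r=4\Lambda$ in \eqref{eq:Theta} gives $D_-\lesssim\Lambda$.

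For the reverse bound take $\rho=\sqrt\Lambda$, so that $h_-(\rho)\ge p$. If $r\le\Lambda$, the second summand in \eqref{eq:Theta} is at least $\Lambda$. If $r>\Lambda$, the first is at least $\int_\rho^\Lambda s\,\dd s/\log(2+e^s)\gtrsim\Lambda$. So $D_-\asymp\Lambda$, and the claim follows from \eqref{eq:T}.

\subsection{What Is Left Open}

The criteria for boundedness are exact, but the least time and the least volatility bound are determined only up to universal factors. For a single deadline on $\tau_n$, the proof of Corollary \ref{cor:n} places the optimum between $\max_iT_i$ and $\sum_iT_i$. An estimate which is uniform in $n$ would require an analogue of Theorem \ref{thm:main} for the multi-marginal barriers of \cite{COT}. Finally, our volatility bounds are on $\dd\langle M\rangle_t$ itself. A bound on the proportional volatility $\dd\langle M\rangle_t/M_t^2$ corresponds to embedding in geometric Brownian motion. The representation \eqref{eq:u} has an analogue in that case, but our proofs use Brownian scaling and do not cover it.

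\appendix

\section{Appendix: Proof of Theorem \ref{thm:delta}}

By Theorem \ref{thm:main} it suffices to show that $F(p)\asymp F_0(p)$. By symmetry we may assume that $p\le1/2$. We have $\ell_p(y)=p(\beta-y)$ and $p\beta+(1-p)\alpha=0$, and so
\[
\ell_p(y)-c_{\delta_0}(y)=\min\{p(\beta-y),\,(1-p)(y-\alpha)\}.
\]
Put $d_+:=\beta-x$, $d_-:=x-\alpha$ and $m_\pm(r):=|\nu((x\pm r,\infty))-p|$. The functions $m_\pm$ are non-decreasing on $(0,\infty)$, with $m_+\le p$ and $m_-\le1$. For $r>0$ we have $h_\pm(r)>0$ if and only if $r<d_\pm$. Moreover,
\begin{equation}\label{eq:A1}
\begin{gathered}
\tfrac r2\,m_\pm(\tfrac r2)\le K_\pm(r)\le r\,m_\pm(r),\qquad h_\pm(r)\le p(d_++r),\\
h_\pm(r)\ge pr\quad\text{for }r\le d_\pm/2 .
\end{gathered}
\end{equation}
Since $\psi(s)\asymp\log^+s+1/\log(2+1/s)$, we have $F_0\asymp A_++A_-+J_++J_-$, where
\[
A_\pm:=\int_0^{d_\pm}r\log^+\frac p{m_\pm(r)}\,\dd r,\qquad J_\pm:=\int_0^{d_\pm}\frac{r\,\dd r}{\log(2+m_\pm(r)/p)} .
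\]
Note that $J_+\asymp d_+^2$.

\emph{Lower bound on $F$.} We drop the index $\pm$, as the argument is the same on both sides. By \eqref{eq:A1} and the monotonicity of $m$,
\[
S\ge\int_0^{d/2}r\log^+\frac p{m(r)}\,\dd r\ge\frac A4 .
\]
We show that $D\ge J/4$, assuming $d>0$. Put $\rho^2:=J/4$. Since $J\le d^2/(2\log2)$ we have $\rho\le d/2$, and so $h(\rho)\ge p\rho$. It suffices to prove that $\Theta(\rho)\ge\rho^2$.

For $r\le d$ we have $h^-(r)=0$, and the second summand in \eqref{eq:Theta} is at least $\rho^2$. For $r>d$, put $a(s):=\log(2+m(s)/p)$. By \eqref{eq:A1} the first summand is at least
\[
I:=\int_\rho^d\frac{s\,\dd s}{a(s)+\log(s/\rho)} .
\]
If $\log(s/\rho)\le a(s)$ on $[\rho,d]$, then $I\ge\frac12\big(J-\rho^2/(2\log2)\big)\ge\rho^2$. Otherwise $a(s_0)<\log(s_0/\rho)$ for some $s_0\in(\rho,d]$, and this forces $s_0>2\rho$. Integrating over $[s_0/2,s_0]$ then gives $I\ge\frac3{16}s_0^2/\log(s_0/\rho)\ge\rho^2$. Hence $F\gtrsim F_0$.

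\emph{Upper bound on $F$.} By \eqref{eq:cap}, $D_+\lesssim d_+^2\lesssim J_+$, and likewise $\Theta_-(\rho)\lesssim J_+$ for $\rho\le d_+$.

Now let $d_+<\rho<d_-$, so that $h_-(\rho)\le2p\rho$. Take $r=2d_-$ in \eqref{eq:Theta}. We have $h_-(2d_-)=-(1-p)d_-$, and therefore
\[
\frac{h^-_-(2d_-)}{h_-(\rho)}\ge\frac1{4p},\qquad \frac{K_-(s)}{h_-(\rho)}\ge\frac{m_-(s/2)}{4p}\quad(s\ge\rho).
\]
As $m_-\le1$, both summands are $\lesssim J_-$. Thus $D\lesssim J_++J_-$.

Finally, the integrand of $S_\pm$ vanishes outside $(0,r^*_\pm)$. Here $r^*_\pm\le d_\pm$, and $(r^*_\pm)^2\le4D$ by Proposition \ref{prop:lowS}. By \eqref{eq:A1},
\[
S_\pm\le\int_0^{r^*_\pm}r\left(\log^+\frac p{m_\pm(r/2)}+\log\Big(2+\frac{2d_+}r\Big)\right)\dd r\lesssim A_\pm+D+d_+^2 .
\]
Hence $F\lesssim F_0$, and the proof is complete. \qed

\begin{thebibliography}{99}

\bibitem{AHS} S. Ankirchner, D. Hobson and P. Strack. Finite, integrable and bounded time embeddings for diffusions. \emph{Bernoulli} 21 (2015).

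\bibitem{AS} S. Ankirchner and P. Strack. Skorokhod embeddings in bounded time. \emph{Stoch. Dyn.} 11 (2011).

\bibitem{ALP} M. Avellaneda, A. Levy and A. Par\'as. Pricing and hedging derivative securities in markets with uncertain volatilities. \emph{Appl. Math. Finance} 2 (1995).

\bibitem{AY} J. Az\'ema and M. Yor. Une solution simple au probl\`eme de Skorokhod. In \emph{S\'eminaire de Probabilit\'es XIII}, Lecture Notes in Math. 721, Springer, 1979.

\bibitem{BB} E. Bayraktar and T. Bernhardt. On the continuity of the Root barrier. \emph{Proc. Amer. Math. Soc.} 150 (2022).

\bibitem{BCH} M. Beiglb\"ock, A. M. G. Cox and M. Huesmann. The geometry of multi-marginal Skorokhod embedding. \emph{Probab. Theory Related Fields} 176 (2020).

\bibitem{BS} Y. Belaud and A. Shishkov. Long-time extinction of solutions of some semilinear parabolic equations. \emph{J. Differential Equations} 238 (2007).

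\bibitem{ChW} R. V. Chacon and J. B. Walsh. One-dimensional potential embedding. In \emph{S\'eminaire de Probabilit\'es X}, Lecture Notes in Math. 511, Springer, 1976.

\bibitem{COT} A. M. G. Cox, J. Ob\l\'oj and N. Touzi. The Root solution to the multi-marginal embedding problem: an optimal stopping and time-reversal approach. \emph{Probab. Theory Related Fields} 173 (2019).

\bibitem{CW} A. M. G. Cox and J. Wang. Root's barrier: construction, optimality and applications to variance options. \emph{Ann. Appl. Probab.} 23 (2013).

\bibitem{GMO} P. Gassiat, A. Mijatovi\'c and H. Oberhauser. An integral equation for Root's barrier and the generation of Brownian increments. \emph{Ann. Appl. Probab.} 25 (2015).

\bibitem{GOR} P. Gassiat, H. Oberhauser and G. dos Reis. Root's barrier, viscosity solutions of obstacle problems and reflected FBSDEs. \emph{Stochastic Process. Appl.} 125 (2015).

\bibitem{Lyons} T. J. Lyons. Uncertain volatility and the risk-free synthesis of derivatives. \emph{Appl. Math. Finance} 2 (1995).

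\bibitem{OS} J. Ob\l\'oj and P. Spoida. An iterated Az\'ema--Yor type embedding for finitely many marginals. \emph{Ann. Probab.} 45 (2017). arXiv:1304.0368.

\bibitem{Root} D. H. Root. The existence of certain stopping times on Brownian motion. \emph{Ann. Math. Statist.} 40 (1969).

\bibitem{Rost} H. Rost. Skorokhod stopping times of minimal variance. In \emph{S\'eminaire de Probabilit\'es X}, Lecture Notes in Math. 511, Springer, 1976.

\end{thebibliography}

\end{document}
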